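\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem*{thma}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\cd{\operatorname{cd}}
\def\Sym{\operatorname{Sym}}
\def\Pm{\mathcal P(\mu)}
\def\cM{\overline{\mathcal M}}
\def\cA{\overline{\mathcal A}}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\fu{\mathfrak u}

\begin{document}

\title{\LARGE\bf Cohomological dimension of strata of differentials in low genus.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that coherent sheaves on a projectivized stratum of holomorphic differentials of genus at most $8$ have no cohomology in degrees greater than one. This holds for both algebraic and analytic sheaves. It also holds for the non-principal strata of genus $9$, and for the loci of subcanonical points up to genus $12$. For these strata it replaces Mondello's bound $g$ by $1$. The proof combines the divisor relation given by the tau function with a partial positivity property of the Hodge bundle.
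\end{abstract}

\section{Strata of holomorphic differentials.}

Let $g\geq 2$ and let $\mu=(m_1,\dots,m_n)$ be a partition of $2g-2$ into positive parts. We work over $\mathbb C$. The {\it projectivized stratum} $\Pm$ is the closed subvariety of the coarse moduli space of smooth $n$-pointed curves formed by those $(C,p_1,\dots,p_n)$ for which $\sum m_ip_i$ is the divisor of a holomorphic differential. Put
\begin{equation}\label{kappa}
b_i=m_i+1,\qquad \kappa_\mu=\sum_{i=1}^n\Bigl(b_i-\frac1{b_i}\Bigr)=2g-2+\sum_{i=1}^n\frac{m_i}{m_i+1}.
\end{equation}
Denote by $\E$ the Hodge bundle, by $\lambda$ its determinant and by $\eta\subset\E$ the line spanned by the differential. The same letters will stand for line bundles and for their divisor classes.

{\bf Cohomological dimension.} For a variety $U$ let $\cd U$ be the least $q$ such that $H^i(U,\F)=0$ for all $i>q$ and all coherent sheaves $\F$. This number is zero exactly when $U$ is affine, and it bounds the dimension of complete subvarieties of $U$. A complex manifold is {\it $q$-complete} if it has a smooth exhaustion function whose Levi form has at most $q-1$ non-positive eigenvalues at each point. On such a manifold coherent analytic sheaves have no cohomology in degrees $\geq q$ (see~\cite{AG}).

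Complete curves in $\Pm$ and the cohomological dimension of $\Pm$ are the subject of Problem~6.2 in the survey of D.~Chen and F.~Yu~\cite{CY}. For $\mu=(2g-2)$ the question about complete families goes back to J.~Harris (see~\cite{ChA}). Chen~\cite{ChN} showed that the non-varying components of strata are affine; these are the hyperelliptic components and a short list of others in low genus. For arbitrary $\mu$, G.~Mondello~\cite{Mon} proved that the Dolbeault cohomological dimension of the stratum is at most $g$. Recently S.~Mullane~\cite{Mul} proved that $\Pm$ contains no complete curve if $\kappa_\mu\leq12$. This covers all strata with $g\leq5$ and seven signatures with $g=6$. His argument plays the relation $12\lambda=\kappa_\mu\eta$ against the nefness of $\lambda-\eta$.

We treat the range
\begin{equation}\label{range}
\kappa_\mu<24 .
\end{equation}
We prove that in this range $\cd\Pm\leq1$, and that the stratum with a level structure is a $2$-complete manifold. By~\eqref{kappa} we have $\kappa_\mu\leq3g-3$, with equality only for $\mu=(1,\dots,1)$. So~\eqref{range} holds for every stratum with $g\leq8$ and for every non-principal stratum with $g=9$. It also holds for $\mu=(2g-2)$ with $g\leq12$. This is a partial answer to the problem above. We do not decide whether the cohomological dimension is $0$ or $1$, we do not exclude complete curves, and we prove no bound when $\kappa_\mu\geq24$.

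The point of the proof is that $\lambda-2\eta$, which is not nef, fails to be semipositive in only one direction. In Section~\ref{tausec} we represent $12\lambda-\kappa_\mu\eta$ by an effective divisor whose support is the whole boundary of a compactified stratum. Section~\ref{possec} contains the vanishing theorem for $\lambda-2\eta$. The algebraic result is deduced in Section~\ref{cdsec} and the analytic one in Section~\ref{ansec}.

\section{The divisor of the tau function.}\label{tausec}

{\bf Compactifications.} Let $\cA$ be a smooth projective toroidal compactification of the moduli space of principally polarized abelian $g$-folds with a symplectic level $3$ structure. We choose it so that the boundary $\partial$ has simple normal crossings. Put $d=\dim\cA=g(g+1)/2$. The universal abelian scheme extends to a semi-abelian scheme over $\cA$. Its bundle of invariant differentials is denoted by $\E$, and the Kodaira--Spencer map is an isomorphism
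\begin{equation}\label{KS}
\Sym^2\E\simeq\Omega^1_{\cA}(\log\partial)
\end{equation}
(see~\cite[Ch.~IV, V]{FC}). Let $\pi:W\to\cA$ be the bundle of lines in $\E$, and let $\eta\subset\pi^*\E$ be the tautological line bundle.

The normalization of $\cM_g$ in the moduli space of smooth curves with level $3$ structure is a projective variety carrying a stable curve (see~\cite[\S3]{Del}). Its pullback under the forgetful map $\cM_{g,n}\to\cM_g$ is a projective variety $\cM_{g,n}[3]$, finite over $\cM_{g,n}$. Let $P\subset\cM_{g,n}[3]$ be the reduced preimage of $\Pm$. Period coordinates~\cite{Vee} show that $P$ is smooth, and $\Pm$ is the quotient of $P$ by a finite group. If $P$ is disconnected, all arguments below are applied to each component.

The Jacobian and the line spanned by the differential define a morphism $P\to W$. By Hironaka's theorems we can blow up the closure of $P$ repeatedly, with centers outside $P$, to obtain a smooth projective variety $Y\supset P$ such that:

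1) $Y\smallsetminus P$ is a simple normal crossing divisor;

2) the map $P\to W$ extends to a morphism $\varphi:Y\to W$.

\noindent Let $f:X\to Y$ be the induced stable pointed curve, with sections $s_1,\dots,s_n$. Its singular fibers lie exactly over $Y\smallsetminus P$. Hence the pullback $\delta$ of the boundary of $\cM_{g,n}$ is an effective divisor with support $Y\smallsetminus P$. A semi-abelian extension over a normal base is unique~\cite[Ch.~I, 2.7]{FC}, so the pullback of $\E$ to $Y$ is $f_*\omega_f$. We omit $\varphi^*$ and $\pi^*$ from the notation for $\lambda$ and $\eta$.

{\bf The relation.} The Bergman tau function of Kokotov and Korotkin~\cite{KK} trivializes a multiple of $12\lambda-\kappa_\mu\eta$ on the open stratum (see~\cite{KZ}, and also~\cite{EKZ,ChT}). Boundary terms in this relation were computed in~\cite{KZ,CCM}. We need only their sign, and we derive it directly on $Y$.

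\begin{prop}\label{tau}
There are $\mathbb Q$-divisors $D$ and $B$ on $Y$ with the following properties:

1) $D$ is effective, its support is $Y\smallsetminus P$, and $D\sim_{\mathbb Q}12\lambda-\kappa_\mu\eta$;

2) $B$ is supported in $Y\smallsetminus P$, and the class $A=(2g-2+n)\eta+B$ is ample.
\end{prop}

\begin{proof}
The variety $X$ is normal. The evaluation map $f^*\eta\to\omega_f$ vanishes on a divisor $\sum m_is_i+V$, where $V$ is an effective Cartier divisor lying over $Y\smallsetminus P$. Therefore $K=\omega_f(\sum s_i)$ satisfies
$$
K\sim f^*\eta+\sum_i b_is_i+V .
$$
Put $\psi_i=s_i^*\omega_f$ and $\kappa_1=f_*(K^2)$. The bundle $s_i^*K$ is trivial, and the normal bundle of $s_i$ has class $-\psi_i$. We obtain
\begin{equation}\label{psikappa}
b_i\psi_i=\eta+s_i^*V,\qquad \kappa_1=(2g-2+n)\eta+f_*(K\cdot V).
\end{equation}
Here $s_i^*V$ and $f_*(K\cdot V)$ are divisors supported in $Y\smallsetminus P$. Substituting~\eqref{psikappa} into Mumford's formula $12\lambda=\kappa_1-\sum\psi_i+\delta$ (see~\cite[Ch.~XIII]{ACG}) gives $12\lambda-\kappa_\mu\eta\sim_{\mathbb Q}D$, where
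$$
D=\delta+f_*(K\cdot V)-\sum_i\frac1{b_i}\,s_i^*V .
$$

Let $\Gamma$ be a component of $Y\smallsetminus P$. Restrict the family to a small disc transversal to $\Gamma$ at a general point. Then $V$ becomes $\sum v_ZZ$, where $Z$ runs over the components of the central fiber and $v_Z\geq0$. Let $g_Z$ be the geometric genus of $Z$, and let $e_Z\geq1$ be the number of branches of nodes on $Z$. The coefficient of $\Gamma$ in $D-\delta$ equals
$$
\sum_Z v_Z\Bigl(2g_Z-2+e_Z+\sum_{p_i\in Z}\bigl(1-\tfrac1{b_i}\bigr)\Bigr).
$$
The bracket is clearly non-negative unless $g_Z=0$ and $e_Z=1$. In that case $Z$ carries at least two marked points by stability. Each of them contributes at least $1/2$, because $b_i\geq2$, so the bracket is again non-negative. Thus $D\geq\delta$, which proves 1).

The class $\kappa_1$ is ample on $\cM_{g,n}$ (see~\cite{Cor}), hence on the closure of $P$ in $\cM_{g,n}[3]$. All centers of the blow-ups lie outside $P$, so $\kappa_1+B_0$ is ample on $Y$ for some $\mathbb Q$-divisor $B_0$ supported in $Y\smallsetminus P$. By~\eqref{psikappa}, the divisor $B=B_0+f_*(K\cdot V)$ satisfies 2).
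\end{proof}

\section{Partial positivity of $\lambda-2\eta$.}\label{possec}

\subsection{A vanishing theorem.}

We shall find a symmetric power of $\E^*$ inside the de Rham complex of a variation of Hodge structure and apply a Kodaira type theorem to that complex. This method is due to Faltings and to Lan and Suh (see~\cite[Ch.~VI]{FC} and~\cite{LS}). Lemma~\ref{kostant} below is a special case of Kostant's theorem~\cite{Kos}; we include a direct proof.

Let $E$ be a vector space with basis $e_1,\dots,e_g$, and equip $H=E\oplus E^*$ with the standard symplectic form. Then
$$
\mathfrak{sp}(H)=\Sym^2E\oplus\mathfrak{gl}(E)\oplus\fu,\qquad \fu=\Sym^2E^*\subset\mathrm{Hom}(E,E^*),
$$
and $\fu$ is an abelian subalgebra of dimension $d$. For $a\geq1$ let $R_a\subset H^{\otimes ga}$ be the irreducible representation of $Sp(H)$ generated by the highest weight vector $v=(e_1\wedge\dots\wedge e_g)^{\otimes a}$. Consider the Chevalley--Eilenberg complex
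\begin{equation}\label{CE}
R_a\to R_a\otimes\fu^*\to\dots\to R_a\otimes{\textstyle\bigwedge^d}\fu^* ,
\end{equation}
placed in degrees $0,\dots,d$. It is a complex of representations of $GL(E)$.

\begin{lemma}\label{kostant}
The cohomology of~\eqref{CE} in degree $d-1$ has a direct summand isomorphic to $\Sym^{2a+2}E^*\otimes(\det E)^{a+g+1}$.
\end{lemma}

\begin{proof}
Put $S=\Sym(\fu)$. The vector $v$ is killed by $\Sym^2E$ and spans the representation $(\det E)^a$ of $GL(E)$. Hence $R_a=Sv\simeq(S/I)\otimes(\det E)^a$ for a homogeneous $GL(E)$-stable ideal $I=\bigoplus_{j>0} I_j$.

We have $\bigwedge^p\fu^*\simeq\bigwedge^{d-p}\fu\otimes(\det E)^{g+1}$. Up to this twist, \eqref{CE} is the Koszul complex computing $\mathrm{Tor}^S_\bullet(R_a,\mathbb C)$. Its cohomology in degree $d-1$ is therefore
$$
(I/\fu I)\otimes(\det E)^{a+g+1}.
$$
By complete reducibility it suffices to find an equivariant surjection $I_{a+1}/\fu I_a\to\Sym^{2a+2}E^*$.

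Let $\rho:S\to\Sym(E^*)$ be the multiplication map, and put $x=(e_1^*)^2\in\fu$. The operator $x$ does not kill $e_1\wedge\dots\wedge e_g$, but $x^2$ does. So $x^a\notin I$ and $x^{a+1}\in I$. The weight of $x^a$ has multiplicity one in $\Sym^a\fu$, so this weight does not occur in $I_a$. It does occur in the irreducible representation $\Sym^{2a}E^*$. Consequently $\rho(I_a)=0$, and then $\rho(\fu I_a)=0$. On the other hand $\rho(x^{a+1})\neq0$. Thus $\rho$ induces the required surjection.
\end{proof}

We use the Kodaira--Saito vanishing theorem in the following form (see~\cite[Prop.~2.33]{Sai} and~\cite{Ara}). Let $T$ be a smooth projective variety and $\partial\subset T$ a simple normal crossing divisor. Take a polarizable rational variation of Hodge structure on $T\smallsetminus\partial$ with unipotent local monodromy. Let $\mathcal R$ be the graded bundle of its Deligne extension with respect to the Hodge filtration, and let $\theta$ be the Higgs field. Then for every ample line bundle $G$
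\begin{equation}\label{saito}
\mathbb H^i\bigl(T,\,(\mathcal R\otimes\Omega^\bullet_T(\log\partial),\theta)\otimes G\bigr)=0\qquad\text{for }i>\dim T,
\end{equation}
where the complex starts in degree $0$.

\begin{prop}\label{vanish}
For every ample line bundle $G$ on $\cA$ and every $a\geq1$ one has
$$
H^j\bigl(\cA,\ \Sym^{2a+2}\E^*\otimes\lambda^{a+g+1}\otimes G\bigr)=0\qquad\text{for }j\geq2 .
$$
\end{prop}

\begin{proof}
The first cohomology of the universal abelian variety has unipotent monodromy around $\partial$. The graded bundle of its Deligne extension is $\E\oplus\E^*$. Under~\eqref{KS}, the Higgs field is the action of $\Sym^2\E^*\subset\mathrm{Hom}(\E,\E^*)$.

The representation $R_a$ is the image of a rational $Sp(H)$-invariant projector on $H^{\otimes ga}$. It therefore defines a polarizable variation of Hodge structure. For unipotent monodromy, the filtered Deligne extension is compatible with tensor products and direct summands. Hence the complex $(\mathcal R\otimes\Omega^\bullet_{\cA}(\log\partial),\theta)$ of this variation is the complex of vector bundles associated with~\eqref{CE} and the frame bundle of $\E$.

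Since $GL(E)$ is reductive, \eqref{CE} is the direct sum of its cohomology, with zero differential, and an acyclic complex. By Lemma~\ref{kostant}, the bundle $\Sym^{2a+2}\E^*\otimes\lambda^{a+g+1}$ placed in degree $d-1$ is a direct summand of the associated complex. So the group in the statement is a direct summand of the group~\eqref{saito} with $i=j+d-1$. That group vanishes for $j\geq2$.
\end{proof}

\subsection{$1$-ample classes.}

A line bundle $L$ on a projective variety is called {\it $1$-ample} if for every coherent sheaf $\F$ one has $H^i(\F\otimes L^N)=0$ for all $i\geq2$ and all sufficiently large $N$ (see~\cite{Tot}). A rational divisor class is called $1$-ample if a positive multiple of it is represented by a $1$-ample line bundle. The following test is standard (cf.~\cite{Ott}).

\begin{lemma}\label{test}
Let $Q$ be an ample line bundle. Suppose that for each $r>0$ one has $H^i(L^N\otimes Q^{-r})=0$ for $i\geq2$ and $N\gg0$. Then $L$ is $1$-ample.
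\end{lemma}

\begin{proof}
A coherent sheaf $\F$ is a quotient of a finite sum of copies of some $Q^{-r}$. Let $\F'$ be the kernel. For $i\geq2$ and $N\gg0$ the group $H^i(\F\otimes L^N)$ embeds in $H^{i+1}(\F'\otimes L^N)$. The claim follows by descending induction on $i$.
\end{proof}

\begin{prop}\label{oneample}
Let $\varphi:Y\to W$ be any morphism from a projective variety, and let $A'$ be an ample rational class on $Y$. Then $\varphi^*(\lambda-2\eta)+A'$ is $1$-ample.
\end{prop}

\begin{proof}
Fix an ample line bundle $G$ on $\cA$, and choose $s$ so that $\eta^{-2}\otimes\pi^*G^s$ is ample on $W$. Choose $k>0$ so that $kA'-\varphi^*\pi^*G$ is the class of an ample line bundle $G'$ on $Y$. On $W\times Y$ consider
$$
L=\bigl(\lambda^k\otimes\eta^{-2k}\otimes\pi^*G\bigr)\boxtimes G',\qquad
Q=\bigl(\eta^{-2}\otimes\pi^*G^s\bigr)\boxtimes G' .
$$
The bundle $Q$ is ample. Fix $r>0$, let $N$ be large, and put $a=kN-r-1$. Then
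$$
L^N\otimes Q^{-r}=\Bigl(\eta^{-2a-2}\otimes\pi^*\bigl(\lambda^{a+g+1}\otimes G_N\bigr)\Bigr)\boxtimes (G')^{N-r},
\qquad G_N=\lambda^{r-g}\otimes G^{N-rs}.
$$
For $N\gg0$ the bundle $G_N$ is ample. Since $R\pi_*\eta^{-2a-2}=\Sym^{2a+2}\E^*$, Proposition~\ref{vanish} shows that the first factor has cohomology only in degrees $0$ and $1$. The second factor has no higher cohomology by Serre vanishing. By the K\"unneth formula and Lemma~\ref{test}, $L$ is $1$-ample.

Applying the definition to sheaves on the graph of $\varphi$, we see that the restriction of $L$ to the graph is $1$-ample. This restriction has class $k(\varphi^*(\lambda-2\eta)+A')$.
\end{proof}

\section{The cohomological dimension.}\label{cdsec}

Assume that $\kappa_\mu<24$, and let $D$, $B$, $A$ be as in Proposition~\ref{tau}. Choose a rational $\eps>0$ so small that $D'=D+\eps B$ is still effective with support $Y\smallsetminus P$, and that
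$$
t=\tfrac12\bigl(\kappa_\mu+\eps(2g-2+n)\bigr)<12 .
$$
Then
\begin{equation}\label{main}
D'\sim_{\mathbb Q}12\lambda-2t\,\eta+\eps A=t(\lambda-2\eta)+(12-t)\lambda+\eps A .
\end{equation}

\begin{thma}
If $\kappa_\mu<24$, in particular if $g\leq8$, then $\cd\Pm\leq1$.
\end{thma}

\begin{proof}
The Hodge class $\lambda$ is nef, so $(12-t)\lambda+\eps A$ is ample. By~\eqref{main} and Proposition~\ref{oneample}, some positive integral multiple $D''$ of $D'$ is a $1$-ample divisor.

Let $\F$ be a coherent sheaf on $P$, and extend it to a coherent sheaf $\overline\F$ on $Y$. Since $P$ is the complement of the effective Cartier divisor $D''$,
$$
H^i(P,\F)=\varinjlim_N H^i\bigl(Y,\overline\F(ND'')\bigr)=0\qquad\text{for }i\geq2 .
$$
Finally, the map $q:P\to\Pm$ is a quotient by a finite group. A coherent sheaf $\mathcal G$ on $\Pm$ is the invariant part of $q_*q^*\mathcal G$. Hence $H^i(\Pm,\mathcal G)$ is a direct summand of $H^i(P,q^*\mathcal G)$.
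\end{proof}

The last step applies equally to the stratum with unlabelled zeros.

\begin{cor}
Suppose that $\kappa_\mu<24$, and let $U\subset\Pm$ be a closed irreducible subvariety of dimension $m$.

1) If $m\geq2$, then $U$ is not complete.

2) If $m\geq3$, then the boundary of $U$ in any projective compactification is connected.
\end{cor}

\begin{proof}
By Lichtenbaum's theorem, an irreducible quasi-projective variety of dimension $m$ has cohomological dimension $m$ if and only if it is complete (see~\cite[Ch.~III]{Har}). Since $\cd U\leq1$, this gives 1).

For 2), suppose that $\overline U\smallsetminus U$ is a disjoint union of non-empty closed sets $Z_1$ and $Z_2$. For a coherent sheaf $\F$ on $\overline U$ consider the Mayer--Vietoris sequence
$$
H^{m-1}(U,\F)\to H^m(\overline U,\F)\to H^m(\overline U\smallsetminus Z_1,\F)\oplus H^m(\overline U\smallsetminus Z_2,\F).
$$
Both outer terms vanish. So $\cd\overline U<m$, which is impossible.
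\end{proof}

\section{An exhaustion function.}\label{ansec}

We now equip the line bundles in~\eqref{main} with metrics and obtain the analytic counterpart of the previous theorem.

{\bf Hodge norms.} Let $\Omega$ be a point of the Siegel upper half-space, and let $\omega_1,\dots,\omega_g$ be the normalized differentials with period matrix $\Omega$. Up to constant factors, the Hodge norms are
$$
\|\omega_1\wedge\dots\wedge\omega_g\|^2=\det\mathrm{Im}\,\Omega,\qquad
\Bigl\|\sum u_j\omega_j\Bigr\|^2=u^T(\mathrm{Im}\,\Omega)\,\overline u .
$$
For real $c$ and $u\in\mathbb C^g\smallsetminus\{0\}$ put
$$
h_c(\Omega,u)=-\log\det\mathrm{Im}\,\Omega+c\,\log\bigl(u^T(\mathrm{Im}\,\Omega)\,\overline u\bigr).
$$
The Levi form of $h_c$ descends to the space of pairs $(\Omega,[u])$, where it is the curvature of the Hodge metric on $\lambda-c\eta$. The next lemma is an instance of the curvature computations of Griffiths and Schmid~\cite{GS}.

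\begin{lemma}\label{levi}
The Levi form of $h_0$ is semipositive. The Levi form of $h_2$ is semipositive on a hyperplane in each tangent space.
\end{lemma}

\begin{proof}
The group $Sp(2g,\mathbb R)$ preserves the Hodge metrics and acts transitively on pairs $(\Omega,[u])$. So we may assume that $\Omega=iI$ and $u=e_1$. Every tangent vector at this point is represented by a disc
$$
\Omega(\zeta)=iI+2i\zeta Z,\qquad u(\zeta)=\begin{pmatrix}1\\ \zeta w\end{pmatrix},\qquad
Z=\begin{pmatrix}z_0&z^T\\ z&Z'\end{pmatrix},
$$
where $z_0\in\mathbb C$, $z,w\in\mathbb C^{g-1}$, and $Z'$ is symmetric. On this disc $\mathrm{Im}\,\Omega=I+\zeta Z+\overline\zeta\,\overline Z$. Write $|\cdot|^2$ for the sum of the squared moduli of all entries. At $\zeta=0$ we have
$$
-\partial_\zeta\partial_{\overline\zeta}\log\det\mathrm{Im}\,\Omega=\mathrm{tr}(Z\overline Z)=|z_0|^2+2|z|^2+|Z'|^2 .
$$
The function $\nu=u^T(\mathrm{Im}\,\Omega)\,\overline u$ satisfies, at $\zeta=0$,
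$$
\nu=1,\qquad \partial_\zeta\nu=z_0,\qquad \partial_\zeta\partial_{\overline\zeta}\,\nu=|w+z|^2-|z|^2 .
$$
Hence the Levi form of $h_c$ equals
\begin{equation}\label{leviform}
(1-c)|z_0|^2+(2-c)|z|^2+|Z'|^2+c\,|w+z|^2 .
\end{equation}
For $c=0$ it is semipositive. For $c=2$ it is semipositive on the hyperplane $z_0=0$.
\end{proof}

\begin{thma}
If $\kappa_\mu<24$, then the manifold $P$ is $2$-complete. Consequently $H^i(\Pm^{\mathrm{an}},\F)=0$ for all $i\geq2$ and all coherent analytic sheaves $\F$.
\end{thma}

\begin{proof}
By~\eqref{main}, for a sufficiently divisible $N$ the line bundle of class $N(12\lambda-2t\eta+\eps A)$ has a section $\sigma$ with divisor $ND'$. Give $\lambda$ and $\eta$ their Hodge metrics over $P$. Give $A$ a smooth metric of positive curvature on $Y$. The function
$$
\Phi=-\frac1N\log\|\sigma\|^2
$$
is smooth on $P$.

Near a boundary point let $y=0$ be a reduced local equation of $Y\smallsetminus P$. In a local frame of $\E$ on $\cA$, the matrix of the Hodge metric and its inverse grow at most logarithmically along $\partial$ (see~\cite{Mum}). The preimage of $\partial$ in $Y$ is contained in $Y\smallsetminus P$, and $\eta$ is a subbundle of $\E$ on all of $Y$. So the norms of local generators of $\lambda^{\pm1}$ and $\eta^{\pm1}$ are bounded by powers of $\bigl|\log|y|\bigr|$. The section $\sigma$ is divisible by $y$. Therefore $\|\sigma\|$ tends to $0$ at the boundary, and $\Phi$ is an exhaustion function.

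Locally on $P$, up to a pluriharmonic function,
$$
\Phi=t\,h_2+(12-t)\,h_0+\eps\,\phi ,
$$
where $\phi$ is a strictly plurisubharmonic weight of the metric on $A$. By Lemma~\ref{levi}, the Levi form of $\Phi$ is positive definite on a subspace of codimension at most one in each tangent space. Thus $P$ is $2$-complete.

The vanishing on $P$ follows from~\cite{AG}. It descends to $\Pm^{\mathrm{an}}$ by taking invariants, as in Section~\ref{cdsec}.
\end{proof}

\begin{rem}
The form~\eqref{leviform} has no negative eigenvalues for $0\leq c\leq1$, one for $1<c\leq2$, and $g$ for $c>2$. With $c=\kappa_\mu/12$, the first interval is the range of Mullane's theorem, and the last count agrees with Mondello's bound. So this computation alone gives no better bound than $g$ once $\kappa_\mu>24$.
\end{rem}

\end{document}
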